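\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{untheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\galt}{g_{\mathrm{alt}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A topological characterization of alternating genus,\\ and the recognition of toroidally alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim characterized toroidally alternating knots by pairs of spanning surfaces. For every $g$, we characterize the knots of alternating genus at most $g$ by a condition on the isotopy classes of two spanning surfaces. We show that the Euler characteristics and slopes of free spanning surfaces alone determine the alternating genus up to a factor of six, although Howie's formula need not give its exact value. We also give an algorithm that decides whether a knot is toroidally alternating.
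\end{abstract}

\section{Introduction}

Fox asked for a description of alternating knots that does not mention diagrams. Greene \cite{Greene} and Howie \cite{Howie} each found one in terms of two spanning surfaces. Following Ito \cite{Ito}, define the \emph{defect} $d(B,W)$ of connected spanning surfaces $B$ and $W$ by
\begin{equation}\label{defect}
\chi(B)+\chi(W)+\tfrac12\, i(\partial B,\partial W)=2-2d(B,W),
\end{equation}
where $i$ is the minimal intersection number on the boundary of the knot exterior. If we count the unknot as alternating, Howie's result reads as follows.

\begin{untheorem}[\cite{Howie}]
The alternating knots are exactly those with a pair of spanning surfaces of defect zero.
\end{untheorem}

A diagram on a surface is \emph{cellular} if all its regions are discs. The \emph{alternating genus} $\galt(K)$ is the least genus of a Heegaard surface of $S^3$ on which $K$ has a cellular alternating diagram. The knots with $\galt\le 1$ are the \emph{toroidally alternating} knots of Adams, who proved that a prime knot of this kind is not a satellite \cite{Adams}. Kim \cite{Kim} showed that a non-alternating knot is toroidally alternating exactly when it has essentially intersecting free spanning surfaces of defect one such that every ``liftable'' curve is ``incident to a bigon''. This condition refers to the relative position of the surfaces, and the proof uses the special topology of the torus and the Klein bottle.

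There is related work in higher genus. Howie \cite{Thesis} characterized a class of links with restricted alternating diagrams on closed surfaces, and Boden and Karimi \cite{BK} characterized alternating links in thickened surfaces. Ito \cite{Ito} proved that the least defect of a pair is a lower bound for $\galt$. Knihs, Patel, Sabloff and Rugg \cite{KPSR} refined this invariant and proved that it is additive.

In this paper we characterize the alternating genus itself. Call two spanning surfaces \emph{matched} if they can be cut into discs along isotopic families of arcs whose framings differ by at most a half twist. Theorem \ref{main} says that $\galt(K)\le g$ if and only if $K$ has a matched pair of defect at most $g$, one member of which is free. It holds for every $g$, and it does not ask the surfaces to intersect essentially or their boundaries to intersect minimally.

One would like to omit the word ``matched''. Theorem \ref{coarse} shows that this is impossible already for $g=1$. It also shows that little is lost by omitting it: if $d_f(K)$ is the least defect of a pair of free spanning surfaces, then
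\[
d_f(K)\le \galt(K)\le 6\,d_f(K).
\]

For genus one we go further. Theorem \ref{toroidal} replaces Kim's condition on curves by a finite test, whose outcome does not depend on the position in which it is performed. From it we deduce Theorem \ref{algorithm}: it is decidable whether a knot is toroidally alternating. For alternating knots, such algorithms were given by Howie \cite{Howie} and by Juh\'asz and Lackenby in the appendix to \cite{Greene}.

We do not determine the best constant in Theorem \ref{coarse}, whether $d_f=\galt$ for hyperbolic knots, or whether the condition $\galt\le g$ is decidable for $g\ge2$.

\section{Main results}

Write $E(Y)$ for the exterior of $Y\subset S^3$, and put $X=E(K)$. Spanning surfaces are connected, need not be orientable, and are viewed in $S^3$ or in $X$ as convenient. A spanning surface $\Sigma$ is \emph{free} if $E(\Sigma)$ is a handlebody. Compressing and $\partial$-compressing discs are always embedded.

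Let $s(\Sigma)$ be the boundary slope. Let $\Sigma^{\pm}$ be the boundary sum of $\Sigma$ with a small unknotted half-twisted M\"obius band, chosen so that $s(\Sigma^\pm)=s(\Sigma)\pm2$. Then $\Sigma^\pm$ is free if and only if $\Sigma$ is.

The defect is a non-negative integer (see \cite{Ito,KPSR}). We also use the signed defect $\delta$, defined by
\[
\chi(B)+\chi(W)+\tfrac12\bigl(s(B)-s(W)\bigr)=2-2\delta(B,W).
\]
Thus $\delta=d$ if $s(B)\ge s(W)$, and $\delta>d$ otherwise. Replacing $B$ by $B^+$, or $W$ by $W^-$, does not change $\delta$.

A \emph{position} of $(B,W)$ is a choice of surfaces isotopic to $B$ and $W$ which are transverse in $X$ and whose boundaries are transverse to the meridians of $\partial X$. We give signs to the points of $\partial B\cap\partial W$ in the usual way, so that the signs sum to $s(B)-s(W)$. The set $B\cap W$ consists of \emph{arcs} and \emph{circles}. The pieces of $B$ and $W$ cut along the arcs are the \emph{black} and \emph{white regions}.

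An arc is \emph{positive} or \emph{negative} if both its ends have that sign. Near such an arc, $B$ and $W$ look like the checkerboard surfaces near a crossing, and the sign is the type of the crossing relative to the colouring. An arc with ends of opposite signs is \emph{flat}. Near it, the surfaces have the form
\begin{equation}\label{flat}
B=\{y=0\},\qquad W=\{y=xz(1-z)\},\qquad 0\le z\le 1 .
\end{equation}
These two models are the standard and parallel arcs of \cite{Howie}. A position is \emph{tight} if it has an arc and all arcs are positive. A tight position exists whenever $s(B)>s(W)$.

\begin{lemma}[\cite{Howie}; see also \cite{Kim,Ito}]\label{collapse}
In a tight position, contracting the arcs turns $B\cup W$ into an immersion of a closed connected surface $F$ with $\chi(F)=2-2\delta(B,W)$, whose double curves are the circles. The knot becomes a connected $4$-valent graph $G\subset F$, whose faces are the regions, and $K$ has an alternating diagram with projection $G$.
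\end{lemma}

Since $F$ bounds modulo $2$, the components of its complement can be labelled \emph{upper} and \emph{lower} so that the label changes across $F$. In particular, a neighbourhood of $G$ in $F$ is orientable.

Being a union of handlebodies is unaffected by cutting along discs. Hence, in any position with no circles in which all regions are discs, the following are equivalent:
\begin{itemize}
\item[$(*)$] $B$ is free; $W$ is free; the exterior of the union of $K$ and the arcs is a handlebody; $E(B\cup W)$ is a union of handlebodies.
\end{itemize}

\begin{definition}
A \textbf{cut system} of a spanning surface in $S^3$ is a finite family of disjoint properly embedded arcs that cuts it into discs. The surfaces $B$ and $W$ are \textbf{matched} if, after an isotopy of $W$ through spanning surfaces of $K$, they have a common cut system, along each arc of which they twist relative to each other by at most a half turn.
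\end{definition}

The tangent planes agree at the ends of a common arc, so the relative twist is a whole number of half turns. Nothing is assumed about the rest of $B\cap W$.

\begin{theorem}\label{main}
Let $K$ be a knot and let $g\ge0$. Then $\galt(K)\le g$ if and only if $K$ has matched spanning surfaces $B$ and $W$, at least one of them free, such that
\[
\chi(B)+\chi(W)+\tfrac12\, i(\partial B,\partial W)\ge 2-2g .
\]
\end{theorem}

\begin{remark}
Any two state surfaces of a diagram are matched by the crossing arcs. So the theorem contains the known bounds on $\galt$ by the Turaev genus and by the dealternating number (see \cite{Lowrance}). A surface is also matched with itself, so $\galt(K)\le b_1(\Sigma)$ for every free spanning surface $\Sigma$.
\end{remark}

\begin{proof}
We may assume that $K$ is non-trivial. A cellular alternating diagram on a Heegaard surface of genus $h$ has checkerboard surfaces, and their defect is $h$ \cite{Ito}. They are matched by the crossing arcs, and are free by $(*)$. This proves the ``only if'' part.

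For the converse, name the surfaces so that $\delta(B,W)=d(B,W)\le g$. Call a position \emph{filling} if it has no circles, all its regions are discs, and the conditions $(*)$ hold. By Lemma \ref{collapse}, it is enough to construct a tight filling position of some pair with the same $\delta$.

\step{Step 1: A filling position.}
Along an arc of the common cut system, the angle from $B$ to $W$ runs from $0$ to $m\pi$ with $|m|\le1$. Rotate $W$ about the arc so that this angle is never a multiple of $\pi$ in the interior of the arc. After a perturbation elsewhere, we have a position whose arcs include the cut system. Any further arcs cut discs into discs, so all regions are discs. Each circle therefore bounds a disc in a black region and a disc in a white region. Innermost disc exchanges, which are isotopies because $X$ is irreducible, remove the circles. The position is now filling.

\step{Step 2: Adding spare regions.}
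At each flat arc, replace $x$ in \eqref{flat} by a function that has three simple zeros and equals $x$ outside a small interval. This is an isotopy of $W$. It produces three parallel flat arcs $\alpha_1,\alpha_2,\alpha_3$, with two new rectangular regions of each colour between them.

At each negative arc, regard the crossing as the rational tangle $[-1]$, with the convention that $[1]$ is a crossing of positive type. Replace its diagram by that of
\[
T=\bigl([-1]+[1/2]\bigr)*[1],
\]
where $+$ and $*$ denote horizontal and vertical sum, and use the checkerboard surfaces of the new diagram. (This is a tongue move; compare \cite{Tsukamoto}.) The fraction of $T$ is $1/(-2+1)=-1$, so the knot is unchanged. The new diagram has one negative and three positive crossings, and three new disc regions. Thus $\chi(B)+\chi(W)$ falls by $3$, the difference $s(B)-s(W)$ rises by $6$, and $\delta$ is unchanged. So is $E(B\cup W)$, and the position is still filling. The regions to the east and south of the negative crossing are both new, and they have different colours.

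\step{Step 3: Changing signs.}
Let $p$ be a negative point of $\partial B\cap\partial W$. On a thin annulus of meridians around $p$, choose coordinates $(x,\theta)\in[-1,1]\times\mathbb R/\mathbb Z$ with
\[
\partial W=\{\theta=0\},\qquad \partial B=\{\theta=-x/2\}.
\]
Cutting along $\partial W$ gives a square that meets $\partial B$ in two arcs. One band move inside the square turns these into $\{\theta=x/2\}$. Attach a collar to $X$, extend $W$ over it as a product, and extend $B$ by the trace of this band move.

The arcs of $B\cap W$ are merely lengthened, and $p$ becomes positive. Since $\chi(B)$ falls by $1$ and $s(B)$ rises by $2$, the value of $\delta$ is unchanged. The only change to the regions is that a band now joins the black regions on the two sides of the arc at $p$. Symmetrically, we may change the sign of $p$ with a white band.

We do this once at every negative point. In each triple of flat arcs, use black bands for $\alpha_1$ and $\alpha_3$, and a white band for $\alpha_2$. For each negative arc, use a black band at one end and a white band at the other. By Step 2, every band has exactly one end on some new region that no other band touches. Hence all regions remain discs. The exterior of the union of $K$ and the arcs has not changed, so the position is filling. It is also tight, which completes the proof.
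\end{proof}

We next ask what remains true for surfaces that are not matched.

\begin{theorem}\label{coarse}
\mbox{}
\begin{enumerate}
\item If $B$ and $W$ are spanning surfaces of $K$ and $B$ is free, then $\galt(K)\le 6\,d(B,W)$.
\item Infinitely many prime knots have a pair of free spanning surfaces of defect one, but are not toroidally alternating.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $t(Y)$ be the least number of properly embedded arcs that must be drilled from $E(Y)$ to leave a union of handlebodies. By Haken's lemma for discs \cite{CG}, this number is unchanged when the exterior is cut along a disc. We prove, for arbitrary $B$ and $W$, that
\begin{equation}\label{six}
\galt(K)\le 6\,d(B,W)+3\,t(B).
\end{equation}

Suppose that $\Delta$ is a compressing disc for $B$, and let $B_1$ be the spanning surface obtained by compressing. If the compression does not disconnect $B$, then $d$ falls by $1$, and drilling one arc from $E(B_1)$ gives $E(B\cup\Delta)$. So $t(B_1)\le t(B)+1$. Otherwise $\partial\Delta$ cuts off a once-punctured orientable surface of genus $h\ge1$, and $d$ falls by $h$. Drill from $E(B_1)$ a family of $2h$ arcs that cuts this surface to a disc. Cutting along that disc gives $E(B\cup\Delta)$, so $t(B_1)\le t(B)+2h$. In neither case does the right side of \eqref{six} increase. We may therefore assume that $B$ is incompressible.

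After reflecting and replacing $W$ by $W^-$ if necessary, we have $s(B)>s(W)$. Put $d=d(B,W)$ and $t=t(B)$. Take a tight position, and use incompressibility to remove the circles that lie in white disc regions.

From each white region of $F$ that is not a disc, delete all but a thin collar of its boundary. If all white regions are discs, do this to one of them. What remains is an embedded connected surface $F_1$ with non-empty boundary, and
\[
b_1(F_1)=1-\chi(F_1)\le 2d .
\]
Cutting $E(B)$ along the remaining white discs gives $E(F_1)$, so $t(F_1)=t$.

Let $P$ be the union of the black regions that are not discs, each with a collar removed. Let $F_0$ be the closure of $F_1-P$. It is a neighbourhood of $G$ with discs attached, so it is orientable. It has at least one boundary component besides $\partial P$. Writing $b=b_1(F_0)$, we obtain
\begin{equation}\label{counts}
|\partial P|\le b,\qquad \chi(P)\le0,\qquad b-\chi(P)=b_1(F_1)\le 2d .
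\end{equation}

The boundary of a regular neighbourhood of $F_0$ consists of a top and a bottom copy of $F_0$. Add $t$ tunnels to this neighbourhood, disjoint from $P$ and with their feet on the bottom copy, to form a handlebody $H$ such that $E(H\cup P)$ is a handlebody. The genus of $H$ is $b+t$.

Draw the diagram of $K$ on the top copy, add the curves $\partial P$, and colour the bottom copy and the tunnels white. This gives a checkerboard coloured link diagram on $\partial H$. Its regions are discs, except for $|\partial P|$ black annuli and one white region with first Betti number $b+2t$.

For each component of $P$, join one of its boundary curves to $K$ by a half-twisted band across the black annulus, so that the new crossing is positive. That annulus becomes a disc. Call the resulting link $L$. Choose $b_1(P)$ arcs that cut each component of $P$ to a single disc, and thicken them in $P$ to a family $\mathcal R$ of bands attached to $L$. Surgery on $L$ along $\mathcal R$ gives the band sum of $K$ with the boundaries of these discs, which is isotopic to $K$.

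A Reidemeister II move along a non-separating arc of a region lowers the total first Betti number of the regions by one. Hence
\[
k=|\partial P|-|P|+b+2t
\]
such moves, made away from the feet of $\mathcal R$, give a cellular diagram of $L$ on $\partial H$. If it has $n$ crossings, then exactly $k$ of them are negative. Attach $\mathcal R$ to each of its two checkerboard surfaces. This gives spanning surfaces $B'$ and $W'$ of $K$, which are matched by the crossing arcs and the cocores of $\mathcal R$.

Cutting $E(B')$ along the white regions gives $H$ and $E(H\cup\mathcal R)$. Cutting the latter along the discs $P-\mathcal R$ gives $E(H\cup P)$. Thus $B'$ is free.

The two copies of a band of $\mathcal R$ can be perturbed to meet in at most one flat arc, so the bands contribute nothing to $s(B')-s(W')$. Therefore
\[
\chi(B')+\chi(W')=\chi(\partial H)-n-2b_1(P),\qquad \tfrac12\bigl(s(B')-s(W')\bigr)=n-2k .
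\]
Using $b_1(P)=|P|-\chi(P)$ and \eqref{counts}, we find
\[
\delta(B',W')=(b+t)+k+b_1(P)=2b+|\partial P|-\chi(P)+3t\le 6d+3t .
\]
Theorem \ref{main} now gives \eqref{six}.

\medskip
(2) Let $V$ be an unknotted solid torus and let $q\ge3$ be odd. Let $A\subset\partial V$ be an annular neighbourhood of a $(2,q)$ torus knot that winds twice along $V$. Draw the closed braid $\sigma_1\sigma_2^{-1}$ on $A$, and call the resulting knot $K_q$. Since this braid is pseudo-Anosov, the JSJ decomposition of $E(K_q)$ consists of the torus knot exterior and one hyperbolic piece. So the $K_q$ are distinct prime satellite knots, and by \cite{Adams} they are not toroidally alternating.

The diagram on $A$ is alternating and has two crossings. In each colour it has one disc region and one collar of a component of $\partial A$. Each component of $\partial A$ bounds a M\"obius band in $V$. Capping each checkerboard surface with the corresponding band gives spanning surfaces with $\chi(B)=\chi(W)=-1$ and $i(\partial B,\partial W)=4$. Their defect is one. Cutting $E(B)$ along the white disc gives the exterior of a M\"obius band with unknotted core, which is a solid torus. So $B$ is free, and likewise $W$.
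\end{proof}

\begin{remark}
The surfaces in (2) are once-punctured Klein bottles. Knots that bound such surfaces with two different slopes were studied in \cite{IOT}, and we do not claim that the knots $K_q$ are new.
\end{remark}

We now turn to genus one. Until Theorem \ref{toroidal}, assume that $K$ is not alternating, that $\delta(B,W)=1$ and that $s(B)>s(W)$. Both surfaces are incompressible, since a compression would lower the defect. Hence a circle bounds a disc in $B$ if and only if it bounds one in $W$. We call such a circle \emph{trivial}. A \emph{bigon} is a disc that meets $B\cup W$ exactly in its boundary, this boundary being an arc in $B$ and an arc in $W$ that meet $B\cap W$ only at their two common \emph{vertices}.

Trivial circles can be removed without moving the other components of $B\cap W$, and without moving a given bigon whose vertices lie on those components. Indeed, a trivial circle that is innermost on $B$ bounds discs $E\subset B$ and $E'\subset W$. These cobound a ball that meets $W$ only in $E'$ and misses the bigon, and we push $E'$ across it.

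For a tight position, let $F_0\subset F$ now denote the union of a neighbourhood of $G$ with all the disc regions. The following dichotomy is essentially in \cite{Kim}.

\begin{lemma}\label{types}
Either $F_0=F$ is a torus, or $F_0$ is an annulus. In the second case, $F-F_0$ is either an annulus with no non-trivial circle, or two M\"obius bands of different colours, each containing a non-trivial circle.
\end{lemma}

\begin{proof}
Remove the trivial circles, so that $F_0$ is embedded. It is orientable. The components of $F-F_0$ have non-positive Euler characteristic and $\chi(F)=0$, so $\chi(F_0)\ge0$. Since $K$ is not alternating, $F_0$ is not a disc. If $F_0$ is an annulus, then $F-F_0$ is an annulus or two M\"obius bands. A non-trivial circle lies in non-disc regions of both colours, and one must exist when $F$ is a Klein bottle. The lemma follows.
\end{proof}

\begin{definition}
If $F_0$ is an annulus, its \textbf{width} is the least number of points in which a spanning arc of $F_0$, transverse to the edges and missing the vertices, meets $G$. A tight position is \textbf{wide} if $F_0$ is an annulus of width at least $3$.
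\end{definition}

Wideness depends only on the abstract pair $(F,G)$. It is unaffected by connected sum with a connected diagram on a sphere, since a spanning arc can be rerouted around such a summand.

\begin{proposition}\label{rigid}
If one tight position of $(B,W)$ is wide, then so is every tight position of $(B,W)$, of $(B^+,W)$ and of $(B,W^-)$.
\end{proposition}

\begin{proof}
Adding a kink with a positive crossing to an edge of $G$, on one side or the other, gives a wide position of $(B^+,W)$ or of $(B,W^-)$. So it suffices to compare two tight positions of $(B,W)$.

We may assume that they have the same $B$, and that all boundary curves are straight in a flat structure on $\partial X$. The straight curves form a deformation retract of the space of all curves in their isotopy class. So the two copies of $W$ are joined by an isotopy during which $\partial W$ stays straight. Make this isotopy generic. The position is then tight except at finitely many times, at each of which there is a single interior tangency, a centre or a saddle. We show that wideness survives each of them.

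An event that involves only circles does not change $(F,G)$. So consider a saddle that involves an arc. It pushes $W$ across a small bigon $\Delta$ with a vertex on an arc. Its effect on $B\cap W$ is a band move along the two sides of $\Delta$. (Isotopies across bigons are also used in \cite{Kim}.)

\step{Case 1:} \emph{The other vertex is on a trivial circle.}
The arcs change only by an isotopy in $B$ and an isotopy in $W$, so $(F,G)$ is unchanged.

\medskip
In the remaining cases we first remove all trivial circles, without moving $\Delta$.

\step{Case 2:} \emph{The other vertex is on a non-trivial circle.}
The sides of $\Delta$ lie in the black and white M\"obius band regions. These sides meet on an arc, so the two regions are adjacent along an edge of $G$. The width is then $1$, a contradiction.

\step{Case 3:} \emph{Both vertices are on arcs.}
Say that $\Delta$ lies in the union $V$ of the upper components of $X$ cut along $B\cup W$. Shrink each quadrilateral of $V\cap\partial X$ to a point. As in Menasco's polyhedral decomposition \cite{Menasco}, the copies of the arcs then form a connected graph in $\partial V$. Together with its neighbourhood and its disc regions, this graph is a copy of $(F_0,G)$. In this way $\partial\Delta$ becomes a simple closed curve $\gamma\subset F$ that crosses $G$ twice and misses the circles.

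After enlarging the two collars in $F_0$, we may assume that $\gamma\subset F_0$. In the M\"obius band case this holds because $\gamma$ misses an essential curve in each band. In the annulus case it holds because otherwise $\gamma$ would run across $F-F_0$, and the width would be at most $2$. If $\gamma$ were a core of $F_0$, then $F_0$ would lie on the boundary of a ball obtained by thickening $\Delta$, and $K$ would be alternating. Hence $\gamma$ bounds a disc $E\subset F_0$.

If $E$ contains no vertex of $G$, then both sides of $\Delta$ are parallel to the same subarc of an arc. The saddle splits off a trivial circle, and $(F,G)$ is unchanged.

Otherwise, surgery along $\gamma$ splits $G$ into a graph $G_1$ on an annulus, with the same width as $G$, and a graph $G_2$ on a sphere. Both graphs have vertices. Consider the local model
\[
B=\{z=0\},\qquad W=\{z=x^2-y^2+\tau\}.
\]
Here $V$ consists of the points between the two sheets. As $\tau$ decreases through zero, the part of $V$ above $B$ is cut along $\Delta$, and the two parts below $B$ are joined by a $1$-handle. Each foot of the handle meets $B\cap W$ in one segment. The new graph is connected and contains all the old vertices, so one foot lies on $G_1$ and the other on $G_2$.

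The new graph is therefore again a connected sum of $G_1$ and $G_2$. It lies in an annulus in which its faces are discs and two collars. By Lemma \ref{types}, this annulus is the new $F_0$. Its width is that of $G_1$, so the new position is wide.
\end{proof}

We may thus call the pair $(B,W)$ itself wide. For a free pair with $\delta=1$ spanning a non-alternating knot, the inequality $s(B)>s(W)$ is automatic. Indeed, if $s(B)<s(W)$ then $d=0$. If $s(B)=s(W)$, then $B$ is a free M\"obius band, so its core is unknotted and $K$ is a $(2,q)$ torus knot.

\begin{theorem}\label{toroidal}
A non-alternating knot is toroidally alternating if and only if it has free spanning surfaces $B$ and $W$ with $\delta(B,W)=1$ that do not form a wide pair. In that case both can be chosen to be \emph{reduced}, that is, not of the form $\Sigma^{\pm}$.
\end{theorem}

\begin{proof}
The checkerboard surfaces of a toroidally alternating diagram are free and have a tight position with $F_0=F$. Conversely, take a tight position with no trivial circles that is not wide. If $F_0=F$, then the arcs match $B$ with $W$, and Theorem \ref{main} applies. There remain the widths $1$ and $2$, which correspond to the two kinds of bigon in \cite{Kim}.

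If the width is $1$, then $K$ is the connected sum of an alternating knot and the core $J$ of $F_0$. The two collars have different colours, so $F-F_0$ consists of M\"obius bands. Let $M$ be the black one. Cutting $E(B)$ along the white discs gives the exterior of the M\"obius band $F_0\cup M$. Since $B$ is free, the core of this band is unknotted. So $J$ is trivial or a $(2,q)$ torus knot, and $K$ is alternating, a contradiction.

If the width is $2$, then both collars have the same colour, say black. Place the diagram on the top of the torus $\partial(F_0\times I)$. Its checkerboard surfaces are $W$ and a surface $B'$, and they have defect one. Let $a$ be a spanning arc of $F_0$ that meets $G$ twice. The boundary of the disc $a\times I$ consists of an arc in a white region and an arc spanning the black annular region. An isotopy across the disc carries one arc to the other with no relative twist, and it fixes $K$ and the crossing arcs. Thus $B'$ and $W$ are matched, and Theorem \ref{main} applies.

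Finally, choose a pair as in the statement with $s(B)-s(W)$ least. If $B=\Sigma^-$, then $\delta(\Sigma,W)=0$, which is impossible. If $B=\Sigma^+$, then $(\Sigma,W)$ is free, has $\delta=1$, and is not wide by Proposition \ref{rigid}. This contradicts minimality. The argument for $W$ is the same.
\end{proof}

\begin{theorem}\label{algorithm}
There is an algorithm that decides, from a diagram of a knot, whether the knot is toroidally alternating.
\end{theorem}

The proof needs three lemmas, for composite, torus and hyperbolic knots respectively. The first uses the splitting of surfaces that also underlies the additivity of the defect \cite{KPSR}.

\begin{lemma}\label{sum}
Let $K=K_1\#K_2$ be non-alternating, with both summands non-trivial. Then $K$ is toroidally alternating if and only if one summand is alternating and the other is toroidally alternating.
\end{lemma}

\begin{proof}
For ``if'', take the connected sum of the diagrams along suitable edges.

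For ``only if'', take $(B,W)$ from Theorem \ref{toroidal}, and let $Q\subset X$ be the decomposing annulus. By incompressibility we may assume that $B$ and $W$ each meet $Q$ in one arc, and that these arcs are disjoint. Cutting along $Q$ gives free pairs $(B_j,W_j)$ for $K_j$, whose signed defects sum to $1$. Say $\delta(B_2,W_2)=0$. Then $K_2$ is alternating, so $K_1$ is not, and $s(B_j)>s(W_j)$ for both $j$.

Make both pairs tight by isotopies away from $Q$. This gives a tight position of $(B,W)$ in which $(F,G)$ is the connected sum of the corresponding pairs for $K_1$ and $K_2$. The second of these lies on a sphere. So $(B_1,W_1)$ is not wide, and Theorem \ref{toroidal} applies to $K_1$.
\end{proof}

For the other two lemmas we recall some facts about one-sided surfaces \cite{BW,Bartolini}. Let $S\subset X$ be connected and incompressible, with $\partial S$ a single essential curve of $\partial X$. A $\partial$-compressing disc meets the annulus $\partial X-\partial S$ in a spanning arc, since otherwise it would give a compressing disc. The resulting surface $S'$ is again connected and incompressible. It has one boundary curve, whose slope is at distance $2$ from that of $S$.

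Conversely, $S$ is obtained from $S'$ by attaching a band along a spanning arc of $\partial X-\partial S'$. Inequivalent arcs give different slopes, so $S$ is determined up to isotopy by $S'$ and the slope of $S$. In particular, if both are spanning surfaces, then $S=(S')^{\pm}$.

\begin{lemma}\label{torus}
For $3\le p<q$, the torus knot $T(p,q)$ is toroidally alternating if and only if $(p,q)$ is $(3,4)$ or $(3,5)$.
\end{lemma}

\begin{proof}
The two exceptional knots are almost alternating \cite{Almost}, and hence toroidally alternating \cite{Adams}.

Let $Q$ be the annulus of slope $pq$ that splits $X$ into two solid tori. Let $\Sigma$ be a reduced incompressible spanning surface, and put $n=|s(\Sigma)-pq|$. We claim that
\[
-\chi(\Sigma)\ge \bigl(1-\tfrac1p-\tfrac1q\bigr)n .
\]
This is clear if $n=0$. Otherwise straighten the boundary curves, so that $\Sigma\cap Q$ contains $n$ arcs. An outermost inessential arc in $Q$ would give a $\partial$-compression along a segment of $\partial Q$ between consecutive points of $\partial\Sigma$. As $\partial Q$ has integral slope, the result would have slope $s(\Sigma)\pm2$, and $\Sigma$ would not be reduced. So all the arcs span $Q$, and circles of intersection can be removed.

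On the boundary of each solid torus, every curve of $\Sigma$ crosses the core of $Q$ always in the same direction. So any disc piece of $\Sigma$ is a meridian disc, and it contains $p$ or $q$ of the arcs according to the side. Hence $\chi(\Sigma)\le n/p+n/q-n$, as claimed.

Apply the claim to both members of a reduced pair from Theorem \ref{toroidal}. This gives
\[
\tfrac12\bigl(s(B)-s(W)\bigr)=-\chi(B)-\chi(W)\ge\bigl(1-\tfrac1p-\tfrac1q\bigr)\bigl(s(B)-s(W)\bigr).
\]
Thus $1/p+1/q\ge1/2$, which leaves only $(3,4)$ and $(3,5)$.
\end{proof}

\begin{lemma}\label{list}
For a hyperbolic knot, one can construct a finite list of spanning surfaces that contains, up to isotopy, both members of every pair of reduced incompressible spanning surfaces with $\delta=1$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be reduced and incompressible. Perform $\partial$-compressions to get $\Sigma=S_0,S_1,\dots,S_k$ with $S_k$ being $\partial$-incompressible. Let $S_j$ have slope $p_j/q_j$, where $q_j$ is positive and necessarily odd. Then $q_0=1$, and if $k\ge1$ then $q_1>1$ because $\Sigma$ is reduced. The slopes of $S_{j-1}$ and $S_{j+1}$ differ. Otherwise $S_{j-1}$ would be $S_{j+1}$ with a band and its dual band attached, and would be compressible.

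A slope $p/q$ with $q\ge3$ odd is at distance $2$ from exactly one slope of denominator at most $q$. Indeed, $pq'\equiv\pm2\pmod q$ has two solutions with $0\le q'\le q$. Their sum is $q$, and only the odd one gives a primitive class. It follows that the $q_j$ strictly increase, and that the slope of $S_j$ determines that of $S_{j-1}$. Hence $S_k$ determines $\Sigma$, and the slope of $S_k$ determines $s(\Sigma)$.

The surface $S_k$ is isotopic to a normal surface in a one-vertex triangulation of $X$. Jaco and Sedgwick \cite{JS} proved that the slopes of such normal surfaces form a finite, computable set. So we can compute $N$ with $|s(\Sigma)|\le N$ for all reduced incompressible $\Sigma$. For a pair with $\delta=1$, this gives $-\chi(B)-\chi(W)\le N$. It therefore suffices to list the connected, incompressible, $\partial$-incompressible surfaces $S$ with one essential boundary curve and $-\chi(S)\le N$. They may be one-sided, so we give the argument.

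By \cite{HRS}, every hyperbolic knot complement has an ideal triangulation with a strict angle structure. One can be found by enumerating triangulations and solving linear inequalities. We use combinatorial area, due to Casson and Lackenby, as presented in \cite[Section 2]{FG}. The surface $S$ can be isotoped to meet the truncated tetrahedra in normal discs. The area of a disc is the sum of its exterior angles minus $2\pi$, and the areas sum to $-2\pi\chi(S)$. Every disc has positive area, except for the vertex-linking triangles and the boundary bigons, which have area zero.

There are finitely many disc types of area at most $2\pi N$. So the total number of sides of the discs of positive area is at most some computable $C$. Across a face, the numbers of triangles in adjacent corners differ by at most $C$. Some corner has no triangle, since otherwise $S$ would have a boundary-parallel torus component. Likewise, the numbers of boundary bigons in adjacent wedges around an edge differ by at most $C$. At each edge some wedge has none, since otherwise $S$ would have an annulus component encircling the edge. Thus the number of discs of every type is computably bounded, and all possibilities can be listed.
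\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
Standard algorithms \cite{JT} factor a knot into primes, recognize handlebodies, and decide whether a prime knot is a torus knot (and which one), a satellite, or hyperbolic. Being alternating is decidable \cite{Greene,Howie}, and alternating knots are toroidally alternating. So assume that $K$ is not alternating.

Lemma \ref{sum} reduces the problem to prime knots. A prime satellite is not toroidally alternating \cite{Adams}, and Lemma \ref{torus} settles torus knots and their mirror images.

If $K$ is hyperbolic, construct the list of Lemma \ref{list}. For each pair of free surfaces on it with $\delta=1$, construct one tight position by straightening the boundaries and passing to general position. Read off $F_0$. If it is an annulus, compute its width as a distance in the dual graph of $G$. By Proposition \ref{rigid}, this one position decides whether the pair is wide. By Theorem \ref{toroidal}, the knot is toroidally alternating exactly when one of these finitely many pairs is not wide.
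\end{proof}

\end{document}
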